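# A short proof of the Morse index theorem for singular Jacobi metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giambò, Giannoni and Piccione proved a Morse index theorem for geodesics of the Jacobi metric $\frac12(E-V)g$ that start on the hypersurface $V=E$, where the metric vanishes. We give a short, self-contained proof. In Newtonian time the index form has a single singular term. After completing a square, the Cauchy–Schwarz inequality absorbs this term pointwise, and the theorem reduces to a dimension count. We use no compactness argument in function spaces, no minimization and no spectral theory, and we do not assume the classical index theorem.

## 1. The theorem

Let $M$ be a $C^3$ manifold of dimension $N\ge1$ with a $C^2$ Riemannian metric $g=\langle\cdot,\cdot\rangle$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $V$ be a $C^2$ function with Hessian operator $H$, and let $E$ be a regular value of $V$.

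Let $\gamma:[0,a]\to M$ be a unit speed geodesic of $\frac12(E-V)g$ issuing from $V^{-1}(E)$. That is, $\gamma$ is continuous on $[0,a]$ and $C^2$ on $(0,a]$, the function $w=E-V\circ\gamma$ vanishes at $0$ and is positive on $(0,a]$, and
$$
(w\gamma')'+\tfrac12|\gamma'|^2\nabla V=0,\qquad \tfrac12 w|\gamma'|^2=1. \tag{1}
$$
Primes denote $g$-covariant derivatives with respect to the arc length $s$.

The following definitions are those of [1, §4]. For $0<\sigma\le a$, let $Y_\sigma$ be the space of absolutely continuous fields $\xi$ along $\gamma|_{[0,\sigma]}$ with
$$
\int_0^\sigma w|\xi'|^2\,ds<\infty,\qquad \xi(0)\perp\nabla V(\gamma(0)),\qquad \xi(\sigma)=0 .
$$
The *index form* on $Y=Y_a$ is
$$
\begin{aligned}
I(\xi,\eta)=\int_0^a\Big[\,&w\langle\xi',\eta'\rangle+w\langle R(\gamma',\xi)\gamma',\eta\rangle-\tfrac12|\gamma'|^2\langle H\xi,\eta\rangle\\
&-\langle\nabla V,\xi\rangle\langle\gamma',\eta'\rangle-\langle\gamma',\xi'\rangle\langle\nabla V,\eta\rangle\Big]\,ds .
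\end{aligned} \tag{2}
$$
Its *index*, $\operatorname{ind}I$, is the supremum of the dimensions of the subspaces of $Y$ on which $I$ is negative definite.

A *Jacobi field* on $[0,\sigma]$ is a continuous field $\xi$ that is $C^2$ on $(0,\sigma]$ and satisfies there
$$
p'=wR(\gamma',\xi)\gamma'-\tfrac12|\gamma'|^2H\xi-\langle\gamma',\xi'\rangle\nabla V,
\qquad p:=w\xi'-\langle\nabla V,\xi\rangle\gamma'. \tag{3}
$$
Let $Z(\sigma)$ be the space of Jacobi fields in $Y_\sigma$ for which $p$ tends to a multiple of $\nabla V(\gamma(0))$ as $s\to0$. The point $\gamma(\sigma)$ is *conjugate* to $V^{-1}(E)$ if $Z(\sigma)\neq0$, and its *multiplicity* is $\dim Z(\sigma)$.

**Theorem** ([1, Theorem 4.10]). *The index of $I$ is finite, and*
$$
\operatorname{ind}I=\sum_{0<\sigma<a}\dim Z(\sigma).
$$

### Previous work

The only earlier proof I know is the original one [1]. It has four stages.

1. It derives asymptotics for $w$ and for the direction of $\gamma'$ at the boundary, following Seifert [3] (Lemma 2.2, Remark 2.4, Corollary 4.2 of [1]).
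2. It proves a coercivity estimate near the boundary and constructs Jacobi fields there by minimization, which needs a weak convergence argument for the singular terms (Lemma 4.14, Propositions 4.15–4.16).
3. It reduces the problem to a space of broken Jacobi fields (Propositions 4.17–4.18).
4. It appeals to the argument in do Carmo's book [4], which follows the jumps of the index as the endpoint moves.

The sequel [2] identifies conjugate points with critical values of a normal exponential map, again using the estimates of the second stage.

There are several alternative proofs of the nonsingular index theorem, for example [5, 6, 7]. The Hessians of the Jacobi functional and of the mechanical action are compared in [8] where the Jacobi metric is nondegenerate. The index results for brake orbits in [9, 10] concern the mechanical action, whose second variation has regular coefficients, and not the singular form (2).

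### What is new

The contribution is the proof. It rests on two observations.

- The pointwise inequality (10) below disposes of the singular term on the whole interval at once. The boundary can then be treated exactly like an interior conjugate point.
- The required Jacobi fields have an explicit formula. They are the components orthogonal to $\gamma'$ of solutions of a regular linear equation.

Together with a direct dimension count, these replace all four stages above. They also give a formula for the multiplicities (§5).

The individual tools are classical. The time change is the Maupertuis–Jacobi principle. Completing the square with a Riccati solution goes back to Legendre and Jacobi. The rescaling in Lemma 1 is a standard step in proofs of the index lemma (see [4, 11]). Perturbing a truncated Jacobi field, as in Lemma 3, is the usual way to show that geodesics do not minimize past a conjugate point. I claim no novelty for this scheme in the nonsingular case.

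Besides calculus and existence and uniqueness for linear differential equations, we use only Hardy's inequality [12]:
$$
\int_0^T u^2t^{-2}\,dt\le4\int_0^T\dot u^2\,dt\qquad\text{for } u\in H^1(0,T),\ u(0)=0.
$$
Its only role is to show that the integral (2) converges.

## 2. Newtonian time

Define $t$ by $dt=ds/w$, denote covariant $t$-derivatives by dots, and put $v=\dot\gamma=w\gamma'$. Then (1) reads
$$
\dot v=-\nabla V,\qquad |v|^2=2w .
$$
Let $n=-\nabla V(\gamma(0))\ne0$. As $s\to0$ we have $|v|\to0$, so
$$
\dot w=-\langle\nabla V,v\rangle\to0,\qquad \ddot w=|\nabla V|^2-\langle Hv,v\rangle\to|n|^2>0 .
$$
These two limits are incompatible with $t\to-\infty$. We may therefore take $t$ to range over a compact interval $[0,T]$, on which $\gamma$ is a $C^1$ curve.

Use a parallel orthonormal frame to identify fields along $\gamma$ with maps $[0,T]\to\mathbb R^N$. The formula $K\xi=H\xi-R(v,\xi)v$ defines a continuous symmetric matrix $K(t)$ on $[0,T]$. Differentiating $\dot v=-\nabla V$ gives
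$$
\ddot v+Kv=0,\qquad v(0)=0,\qquad \dot v(0)=n. \tag{4}
$$
Since $v\ne0$ on $(0,T]$, there is $\kappa>0$ with $|v(t)|\ge\kappa t$.

We have $\int w|\xi'|^2ds=\int|\dot\xi|^2dt$ and $\int|\xi'|\,ds=\int|\dot\xi|\,dt$. The weighted space $Y$ thus becomes an ordinary Sobolev space,
$$
Y=\{\xi\in H^1([0,T],\mathbb R^N):\ \xi(0)\perp n,\ \xi(T)=0\},
$$
and likewise for each $Y_\sigma$. Write
$$
\alpha_\xi=\langle v,\dot\xi\rangle,\qquad \beta_\xi=\langle\dot v,\xi\rangle ,
$$
dropping the subscript when there is only one field. Substituting $ds=w\,dt$ in (2) and (3) gives
$$
I(\xi,\eta)=\int_0^T\Big[\langle\dot\xi,\dot\eta\rangle-\langle K\xi,\eta\rangle+\frac{\beta_\xi\alpha_\eta+\alpha_\xi\beta_\eta}{w}\Big]dt, \tag{5}
$$
$$
\dot p=-K\xi+\frac{\alpha}{w}\,\dot v,\qquad p=\dot\xi+\frac{\beta}{w}\,v. \tag{6}
$$
For $\xi,\eta\in Y$ we have $\beta_\xi\in H^1$, $\beta_\xi(0)=0$ and $|\beta_\xi\alpha_\eta|/w\le 2|\beta_\xi||\dot\eta|/(\kappa t)$. By Hardy's inequality, (5) converges absolutely.

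From now on, write $Z_\tau$ for $Z(\sigma)$ when $\tau=t(\sigma)$.

## 3. A regular matrix equation

Let $\Pi$ be the orthogonal projection onto $\mathbb Rn$. Define the $N\times N$ matrix $J(t)$ on $[0,T]$ by
$$
\ddot J+KJ=0,\qquad J(0)=\mathrm{Id}-\Pi,\qquad \dot J(0)=\Pi. \tag{7}
$$
Then
$$
Jn=v,\qquad J^{\mathsf T}\dot J=\dot J^{\mathsf T}J. \tag{8}
$$
The first identity follows from (4). In the second, both sides vanish at $0$ and have the same derivative. Also, if $J(\tau)c=\dot J(\tau)c=0$ for some $\tau$, then $Jc\equiv0$, so $c=J(0)c+\dot J(0)c=0$.

**Lemma 1.** *For each $\tau\in[0,T]$, the matrix $J(t)$ is invertible for $t\ne\tau$ near $\tau$, and $J(t)^{-1}=O(|t-\tau|^{-1})$.*

*Proof.* Let $P$ be the orthogonal projection onto $\ker J(\tau)$, and put $D(t)=\mathrm{Id}+P/(t-\tau)$. As $t\to\tau$,
$$
J(t)D(t)\to B:=J(\tau)+\dot J(\tau)P .
$$
The two summands have orthogonal ranges, since $J(\tau)^{\mathsf T}\dot J(\tau)P=\dot J(\tau)^{\mathsf T}J(\tau)P=0$. So $Bc=0$ forces $J(\tau)c=0$ and $\dot J(\tau)c=\dot J(\tau)Pc=0$, whence $c=0$. Thus $B$ is invertible, and $J^{-1}=D(JD)^{-1}$ gives the claim. ∎

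In particular $J$ is singular at only finitely many times, and
$$
m:=\sum_{0<\tau<T}\dim\ker J(\tau)<\infty .
$$

## 4. Proof of the theorem

The next three lemmas give
$$
m\ \ge\ \operatorname{ind}I\ \ge\ \sum_{0<\tau<T}\dim Z_\tau\ \ge\ m, \tag{9}
$$
which proves the theorem.

**Lemma 2.** $\operatorname{ind}I\le m$.

*Proof.* Consider the fields $\xi\in Y$ such that
$$
\xi(\tau)\in\operatorname{im}J(\tau)\quad\text{for every }\tau\in[0,T].
$$
The condition is automatic at $0$, where $\operatorname{im}J(0)=n^\perp$, and at $T$, where $\xi$ vanishes. These fields therefore form a subspace of codimension at most $m$. It suffices to prove $I(\xi,\xi)\ge0$ for each of them.

Where $J$ is invertible, put $S=\dot JJ^{-1}$ and $h=\langle S\xi,\xi\rangle$. By (7) and (8),
$$
S^{\mathsf T}=S,\qquad \dot S=-K-S^2,\qquad Sv=\dot v .
$$
In particular $\langle v,\dot\xi-S\xi\rangle=\alpha-\beta$. The integrand of $I(\xi,\xi)$ is
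$$
L=|\dot\xi|^2-\langle K\xi,\xi\rangle+\frac{4\alpha\beta}{|v|^2}.
$$
Differentiating $h$ and applying the Cauchy–Schwarz inequality, we get almost everywhere
$$
L-\dot h=|\dot\xi-S\xi|^2+\frac{4\alpha\beta}{|v|^2}
\ \ge\ \frac{(\alpha-\beta)^2+4\alpha\beta}{|v|^2}=\frac{(\alpha+\beta)^2}{|v|^2}\ \ge\ 0. \tag{10}
$$

Next we show that $h$ extends continuously to $[0,T]$. Given $\tau\in[0,T]$, choose $c$ with $\xi(\tau)=J(\tau)c$, and put $r=\xi-Jc$. Then $r(\tau)=0$, so
$$
|r(t)|^2\le|t-\tau|\,\Big|\int_\tau^t|\dot r|^2\Big|=o(|t-\tau|).
$$
By Lemma 1, $\langle Sr,r\rangle\to0$ as $t\to\tau$. Hence
$$
h=\langle\dot Jc,Jc\rangle+2\langle\dot Jc,r\rangle+\langle Sr,r\rangle\ \longrightarrow\ \langle\dot J(\tau)c,J(\tau)c\rangle .
$$
This limit is zero for $\tau=0$ by (7). It is also zero for $\tau=T$, where we can take $c=0$.

Thus $F(t)=\int_0^tL-h(t)$ is continuous on $[0,T]$. Outside a finite set it is locally absolutely continuous, with $\dot F\ge0$ by (10). So $F$ is nondecreasing, and $I(\xi,\xi)=F(T)\ge F(0)=0$. ∎

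**Lemma 3.** $\operatorname{ind}I\ge\sum_{0<\tau<T}\dim Z_\tau$.

*Proof.* Extend $z\in Z_\tau$ by zero to an element of $Y$, and let $p$ be given by (6) with $\xi=z$. For $\eta\in Y$, equations (5) and (6) show that the integrand of $I(z,\eta)$ on $(0,\tau)$ is $\frac{d}{dt}\langle p,\eta\rangle$. Since $p(0^+)\in\mathbb Rn$, $\eta(0)\perp n$ and $z(\tau)=0$, we obtain
$$
I(z,\eta)=\langle\dot z(\tau^-),\eta(\tau)\rangle. \tag{11}
$$
On $(0,\tau]$, (6) is a regular linear equation of second order. Hence $z\mapsto\dot z(\tau^-)$ is injective on $Z_\tau$.

Take any finite set of times in $(0,T)$. For each of them, choose a basis of $Z_\tau$ whose derivatives at $\tau^-$ are orthonormal. List all these fields as $z_1,\dots,z_k$, with corresponding times $\tau_1,\dots,\tau_k$. Choose smooth fields $\eta_j$, compactly supported in $(0,T)$, such that $\eta_j(\tau_j)=\dot z_j(\tau_j^-)$ and $\eta_j$ vanishes at the chosen times different from $\tau_j$. By (11),
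$$
I(z_i,\eta_j)=\delta_{ij},\qquad I(z_i,z_j)=0 .
$$
For the second equality, use symmetry to assume $\tau_i\ge\tau_j$, so that $z_j(\tau_i)=0$. Therefore
$$
I(z_i-\varepsilon\eta_i,\ z_j-\varepsilon\eta_j)=-2\varepsilon\,\delta_{ij}+\varepsilon^2I(\eta_i,\eta_j).
$$
This matrix is negative definite for small $\varepsilon>0$, so $\operatorname{ind}I\ge k$. ∎

**Lemma 4.** $\dim Z_\tau\ge\dim\ker J(\tau)$ *for* $0<\tau<T$.

*Proof.* Given $c\in\ker J(\tau)$, let $c_0=c-\Pi c$. The map $c\mapsto c_0$ is injective on $\ker J(\tau)$, because $J(\tau)n=v(\tau)\ne0$. So it suffices to construct $\xi\in Z_\tau$ with $\xi(0)=c_0$.

The field $y=Jc_0$ satisfies $y(0)=c_0$, $\dot y(0)=0$ and $y(\tau)\in\mathbb Rv(\tau)$. By (8), $\langle v,\dot y\rangle=\langle\dot v,y\rangle$. Take the component of $y$ orthogonal to $v$:
$$
\xi=y-fv,\qquad f=\frac{\langle v,y\rangle}{|v|^2}.
$$
It is $C^2$ on $(0,\tau]$, and $\xi(\tau)=0$.

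*The Jacobi equation.* For this field,
$$
\alpha+\beta=\tfrac{d}{dt}\langle v,\xi\rangle=0,\qquad
\alpha-\beta=\langle v,\dot y\rangle-\langle\dot v,y\rangle-\dot f|v|^2=-2w\dot f .
$$
Thus $\dot f=\beta/w=-\alpha/w$. Consequently
$$
p=\dot\xi+\dot fv=\dot y-f\dot v,\qquad
\dot p=-Ky+fKv-\dot f\dot v=-K\xi+\frac\alpha w\,\dot v,
$$
which is (6).

*The conditions at $0$.* Both $v$ and $\dot y$ are $O(t)$, so $\frac d{dt}\langle v,y\rangle=2\langle v,\dot y\rangle=O(t^2)$. Hence $\langle v,y\rangle=O(t^3)$ and $f=O(t)$. It follows that $\xi(0^+)=c_0\perp n$ and $p=O(t)$. In particular $p(0^+)=0\in\mathbb Rn$.

Finally, since $\beta=-\alpha$, the vector $p=\dot\xi-2\langle v,\dot\xi\rangle v/|v|^2$ is the reflection of $\dot\xi$ in $v^\perp$. So $|\dot\xi|=|p|=O(t)$, and $\xi\in H^1$. Thus $\xi\in Z_\tau$. ∎

This establishes (9) and completes the proof of the theorem.

## 5. Complements

**Multiplicities.** Equality in (9) forces
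$$
\dim Z_\tau=\dim\ker J(\tau)\qquad(0<\tau<T).
$$
So conjugate points and their multiplicities can be read off from the regular initial value problem (7). This is a version with multiplicities, in Newtonian time, of the characterization in [2, §2].

**The unweighted Sobolev space.** By the same equality, every $\xi\in Z_\tau$ with $\tau<T$ arises as in Lemma 4. Hence $\dot\xi=O(t)$, and
$$
\int|\xi'|^2\,ds=\int\frac{|\dot\xi|^2}{w}\,dt<\infty .
$$
The negative subspace built in Lemma 3 therefore consists of fields that are $H^1$ in arc length. So the index does not change when $I$ is restricted to such fields, which recovers [1, Remark 4.11].

Remark 4.8 of [1] asserts that null Jacobi fields need not be $H^1$ in arc length. Its example, however, is a constant multiple of $v$. That field does not vanish inside the potential well, so it lies in none of these spaces $Z_\tau$.

**Hypotheses.** The paper [1] assumes that $\{V\le E\}$ is compact and that $M$ is an open subset of $\mathbb R^N$. Neither assumption was used here.

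The proof also covers a geodesic that returns to $V^{-1}(E)$ at $s=a$, with the same end condition $\xi(a)=0$. The argument of §2 then applies at both ends. It gives $T<\infty$ and $|v|\ge\kappa\,t(T-t)$ for some $\kappa>0$, and Hardy's inequality at both ends gives the convergence of (5). Sections 3 and 4 use $v\ne0$ only on $(0,T)$, so they apply unchanged.
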